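\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Px}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lip}{\mathrm{Lip}}

\title{On an elementary proof of the differentiability of boundary crossing probabilities of diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(g)$ be the probability that a time-inhomogeneous diffusion remains below a curve $g$ up to time $T$. We give a short proof of the Liang--Borovkov formula for the G\^ateaux derivative of $F$ and of the Fr\'echet differentiability of $F$ along the Cameron--Martin space. Both follow from the strong Markov property at a first passage time and the monotonicity of $F$. The regularity required is derived from It\^o's formula and a series of Gaussian integrals, with no change of measure and no theorem quoted from PDE theory. The proof covers Lipschitz boundaries and all continuous directions, and uses no derivatives of the coefficients.
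\end{abstract}

\section{Introduction}

The probability $F(g)$ that a diffusion $X$ does not reach a boundary $g$ during $[0,T]$ is rarely known in closed form. One often replaces $g$ with a more tractable curve, and then needs to know how $F$ responds to the change.

Lipschitz bounds for $F$ were obtained in \cite{BN} for the Brownian motion and in \cite{DB} for time-homogeneous diffusions. Differentiability in Cameron--Martin directions for the Brownian motion goes back to \cite{Cameron}; higher derivatives in that case are studied in \cite{Liang}. For time-homogeneous diffusions, the G\^ateaux derivative in $C^2$ directions was expressed through the Brownian meander in \cite{BD}. Boundary sensitivities of Feynman--Kac functionals were found in \cite{CGE}, under continuity assumptions that exclude $F$.

The time-inhomogeneous case was treated by Liang and Borovkov \cite{LB}.\footnote{All numbering and comments refer to the arXiv preprint. We have not seen the 2025 version cited in \cite{Liang}.} Their main result, Theorems~3 and~4 of that paper, is the formula
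\begin{equation}\label{intro}
\nabla_hF(g)=-\int_0^T h(t)\,v'(t,g(t))\,f_\tau(t)\,dt,
\end{equation}
together with Fr\'echet differentiability along the Cameron--Martin space $H$. Here $g\in C^2$, $h\in H\cup C^2$, $v(t,x)$ is the non-crossing probability for the process started at $(t,x)$, and $f_\tau$ is the first passage density. Their proof uses the Green function estimates of \cite{GM} for the backward equation and its adjoint, third-order regularity of $v$, a Doob transform, Girsanov's theorem and a martingale representation. Directions with $h(0)\ne0$ also require the meander argument of \cite{BD}. More recently, Ishitani \cite{Ish} proved a boundary formula directly on a subclass, using interior and boundary parabolic estimates. He also pointed out a difficulty with an auxiliary function in \cite{LB}, to which we return in Remark~\ref{rem:psi}.

Our aim is a proof of \eqref{intro} that needs none of these tools. If $b_1\le b_2$, then $F(b_2)-F(b_1)$ is the probability of hitting $b_1$ at some time $t$ and afterwards staying below $b_2$. For boundaries close to $g$, the hit contributes about $f_\tau(t)\,dt$ and the subsequent survival about $-v'(t,g(t))(b_2(t)-b_1(t))$. The resulting difference quotient is dominated by a multiple of the arcsine density, which gives \eqref{intro} for Lipschitz $h$. Monotonicity of $F$ then gives all other directions and the Fr\'echet property.

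The individual devices are known. Conditioning on the first passage time was used for this problem in \cite{BN,BD}. The series in Lemma~\ref{lem:q} is Levi's parametrix expansion (see Chapter~1 of \cite{Friedman}). Comparing a process with a kernel frozen at the terminal point by It\^o's formula, without solving a PDE, is the technique of \cite{BP}, and such expansions for killed one-dimensional diffusions were developed in \cite{FKL}. What we add is the reduction of the whole theorem to two bounds, both read off from that one series.

Section~\ref{sec:not} fixes the setting and Section~\ref{sec:main} states the results. The two bounds are proved in Section~\ref{sec:aux} and the results are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:ex} gives two examples.

\section{Assumptions and notation}\label{sec:not}

For a standard Brownian motion $W$ and $(s,x)\in[0,T]\times\mathbb R$, let $X^{s,x}$ solve
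\[
X^{s,x}_t=x+\int_s^t\mu(r,X_r^{s,x})\,dr+\int_s^t\sigma(r,X^{s,x}_r)\,dW_r,\quad t\in[s,T],
\]
and put $X:=X^{0,x_0}$. The following conditions are in force throughout.
\begin{itemize}
\item[(A1)] $\mu$ and $\sigma$ are bounded, continuous, and locally Lipschitz in $x$ uniformly in $t$.
\item[(A2)] $\sigma\ge\sigma_0$ for a constant $\sigma_0>0$.
\item[(A3)] $|\sigma(t,x)-\sigma(t,y)|\le M|x-y|^\alpha$ for some $M<\infty$, $\alpha\in(0,1)$ and all $t,x,y$.
\item[(A4)] The boundary $g$ is Lipschitz on $[0,T]$, and $g(0)>x_0$.
\end{itemize}
They are implied by conditions (C1)--(C4) of \cite{LB}. Under (A1) the equation has a unique strong solution, which is a strong Markov process.

A dot denotes a time derivative and a prime the derivative in the first space variable. We write $C:=C([0,T])$, with the uniform norm $\|\cdot\|_\infty$. The space $H$ consists of the absolutely continuous $h$ with $h(0)=0$ and $\|h\|_H^2:=\int_0^T\dot h^2\,dt<\infty$. For Lipschitz $h$, set $\|h\|_\Lip:=\|h\|_\infty+\operatorname{ess\,sup}|\dot h|$. Finally,
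\[
F(b):=\Px(X_t<b(t)\text{ for all }t\in[0,T]),\quad b\in C.
\]

\section{Main results}\label{sec:main}

For $x\le g(s)$, with the convention $\inf\varnothing=\infty$, let
\[
\tau^{s,x}:=\inf\{t\in[s,T]:X^{s,x}_t=g(t)\},\quad \tau:=\tau^{0,x_0},\quad v(s,x):=\Px(\tau^{s,x}>T).
\]
Lemma~\ref{lem:f} shows that $\Px(\tau^{s,x}=T)=0$ for $s<T$, so $v$ agrees there with the function $v$ of \cite{LB}. We first record that the right-hand side of \eqref{intro} is well defined.

\begin{proposition}\label{prop}
The derivative $v'(t,x)$ exists and is continuous on $\{0\le t<T,\ x\le g(t)\}$, and $\tau$ has a continuous density $f_\tau$ on $(0,T]$. The function
\[
\rho(t):=-v'(t,g(t))f_\tau(t),\quad t\in(0,T),
\]
is non-negative and bounded by a constant multiple of $(t(T-t))^{-1/2}$.
\end{proposition}

\begin{theorem}\label{thm:G}
For every $h\in C$, and in particular for $h\in H\cup C^2$,
\begin{equation}\label{main}
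\nabla_hF(g):=\lim_{\delta\to0}\frac{F(g+\delta h)-F(g)}{\delta}=\int_0^Th(t)\rho(t)\,dt.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:F}
The convergence in \eqref{main} is uniform over $h$ in any relatively compact subset of $C$. In particular, as $\delta\to0$,
\[
\sup_{h\in H,\ \|h\|_H=1}|F(g+\delta h)-F(g)-\delta\nabla_hF(g)|=o(\delta).
\]
\end{theorem}

In \cite{LB} the kernel $-\rho$ is written as $\dot\psi$, where $\psi(t):=-\Ex[v'(t,X_t);\tau>t]$.

\begin{corollary}\label{cor:psi}
If $\mu$ and $\sigma$ do not depend on $x$, then $\psi(t)=\int_t^T\rho(r)\,dr$ for $t\in[0,T)$.
\end{corollary}

\begin{remark}\label{rem:psi}
Formula \eqref{main} is (3.9) of \cite{LB} with the explicit kernel from (3.10) substituted. The further assertion that this kernel equals the derivative of $\psi$ is false in general, as Example~\ref{ex:tanh} shows. Its derivation takes $v'$ to satisfy the same backward equation as $v$, whereas differentiating that equation produces terms containing $\mu'$ and $\sigma'$. The presence of an interior term for state-dependent coefficients was noted in \cite{Ish}. Our proof of \eqref{main} does not involve $\psi$.
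\end{remark}

The proof also recovers Theorem~5 of \cite{LB} and identifies the limit found there with the actual error of piecewise linear approximation.

\begin{corollary}\label{cor:lin}
Let $g\in C^2$, and let $g_n$ be its linear interpolant at the points $jT/n$, $0\le j\le n$. Then
\[
\lim_{n\to\infty}n^2(F(g_n)-F(g))=\lim_{n\to\infty}\nabla_{n^2(g_n-g)}F(g)=\frac{T^2}{12}\nabla_{\ddot g}F(g).
\]
\end{corollary}

\section{Auxiliary results}\label{sec:aux}

Let $\B:=\{b:\|b-g\|_\Lip\le1\}$, with the metric given by $\|\cdot\|_\Lip$. The letter $c$ stands for constants depending only on $\mu,\sigma,T$ and $g$.

For $b\in\B$ and $y\ge0$, consider the distance to the boundary, $Y_t:=b(t)-X_t^{s,b(s)-y}$. We indicate its starting point by writing $\Px_{s,y}$ and $\Ex_{s,y}$. The operator appearing in It\^o's formula for $Y$ is
\[
\mathscr L:=\partial_s+m(s,y)\partial_y+\tfrac12a(s,y)\partial_y^2,
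\]
where
\[
m(s,y):=\dot b(s)-\mu(s,b(s)-y),\qquad a(s,y):=\sigma^2(s,b(s)-y).
\]
Setting $\dot b:=0$ where it does not exist, we have
\begin{equation}\label{coef}
|m|\le c,\qquad \sigma_0^2\le a\le c,\qquad |a(s,y)-a(s,z)|\le c|y-z|^\alpha.
\end{equation}
Let $\tau_b$ be the first zero of $Y$ and $u_b(s,y):=\Px_{s,y}(\tau_b>T)$. Thus $u_b(s,0)=0$ and $v(s,x)=u_g(s,g(s)-x)$.

We approximate the density of $Y$ killed at zero by dropping the drift, freezing $a$ at the terminal point and using reflection. With $\varphi_A$ the centred normal density of variance $A$, put, for $0\le s<t\le T$ and $y,z\ge0$,
\[
p(s,y;t,z):=\varphi_A(y-z)-\varphi_A(y+z),\qquad A:=\int_s^ta(r,z)\,dr.
\]
Since $\partial_sp=-\frac12a(s,z)p''$, the error of this approximation is measured by
\[
k(s,y;t,z):=\mathscr Lp=m(s,y)p'+\tfrac12\big(a(s,y)-a(s,z)\big)p''.
\]

\begin{lemma}\label{lem:N}
Let $\ell:=\sqrt{t-s}$ and $N(y,z):=\min\{1,z/\ell\}\,\ell^{-1}e^{-|y-z|/\ell}$. Then
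\begin{gather}
|p|\le cN,\qquad |p'|\le c\ell^{-1}N,\qquad |k|\le c\ell^{\alpha-2}N,\label{pk}\\
\int_0^\infty N\,dz\le2,\qquad yN\le\frac{2z}{\ell},\qquad \int_0^\infty yN\,dy\le4z.\label{N}
\end{gather}
\end{lemma}

\begin{proof}
As $\sigma_0^2\le A/\ell^2\le c$, scaling gives $|\varphi_A^{(j)}(x)|\le c\ell^{-j-1}e^{-2|x|/\ell}$ for $j\le3$. Also,
\begin{equation}\label{mvt}
\partial_y^jp=\varphi_A^{(j)}(y-z)-\varphi_A^{(j)}(y+z)=-z\int_{-1}^1\varphi_A^{(j+1)}(y+\theta z)\,d\theta.
\end{equation}
If $z\ge\ell$, use the first expression and $y+z\ge|y-z|$. If $z<\ell$, use the second and $|y+\theta z|\ge|y-z|-2\ell$. In both cases
\[
|\partial_y^jp|\le c\ell^{-j}e^{-|y-z|/\ell}N,\quad j=0,1,2.
\]
Now \eqref{pk} follows from \eqref{coef}, $\ell\le\sqrt T$ and $|y-z|^\alpha e^{-|y-z|/\ell}\le\ell^\alpha$. The first bound in \eqref{N} is clear. The other two follow from $y\le z+|y-z|$ and $\min\{1,z/\ell\}(z+\ell)\le2z$.
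\end{proof}

The next lemma contains the two bounds on which the paper rests.

\begin{lemma}\label{lem:q}
Let $b\in\B$ and $0\le s<t\le T$.
\begin{itemize}
\item[\rm(i)] For $y\ge0$, the derivative $u_b'(s,y)$ exists and is continuous in $(b,s,y)$, and
\[
|u_b'(s,y)|\le c(T-s)^{-1/2}.
\]
\item[\rm(ii)] For $y>0$, one has $\Px_{s,y}(Y_t\in dz,\tau_b>t)=z\,\hat q_b(s,y;t,z)\,dz$, where $\hat q_b$ is continuous in $(b,s,y,t,z)$ up to and including $z=0$, and
\[
|\hat q_b(s,y;t,z)|\le cy^{-1}(t-s)^{-1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We construct a series and bound its terms. Let $\Delta_n$ be the simplex $\{s<t_1<\dots<t_n<t\}$, and put $t_{n+1}:=t$, $\gamma:=\alpha/2$. On $\Delta_n$ define
\begin{align*}
J_n&:=\int_{(0,\infty)^n}p(s,y;t_1,z_1)\,k(t_1,z_1;t_2,z_2)\cdots k(t_n,z_n;t,z)\,dz_1\cdots dz_n,\\
\omega_n&:=(t_1-s)^{-1/2}\prod_{i=1}^n(t_{i+1}-t_i)^{\gamma-1},
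\end{align*}
and let $J_n'$ be the same integral with $p'$ in place of $p$. For $n=0$ we take $J_0:=p$ and omit the integration over $\Delta_0$. Lemma~\ref{lem:N} gives
\begin{equation}\label{J}
\int_0^\infty(|J_n|+|J_n'|)\,dz\le c^{n+1}\omega_n,\qquad y|J_n|\le c^{n+1}\omega_n\,z,
\end{equation}
even with the absolute values inside the integrals. For the first bound, integrate out $z,z_n,\dots,z_1$ in that order using $\int N\,dz\le2$. For the second, start from $y|p|\le c(t_1-s)^{-1/2}z_1$ and integrate out $z_1,\dots,z_n$ in that order: by the last bound in \eqref{N}, each integration passes the linear weight on to the next variable. By Dirichlet's integral,
\begin{equation}\label{sum}
\sum_{n\ge0}c^{n+1}\int_{\Delta_n}\omega_n=\frac1{\sqrt{t-s}}\sum_{n\ge0}c^{n+1}\frac{\Gamma(\frac12)\Gamma(\gamma)^n}{\Gamma(\frac12+n\gamma)}(t-s)^{n\gamma},
\end{equation}
and the last series converges uniformly for $t-s\le T$.

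\medskip
\textbf{Step 2.} We show that
\begin{equation}\label{series}
\Px_{s,y}(Y_t\in dz,\tau_b>t)=\Big(\sum_{n\ge0}\int_{\Delta_n}J_n\Big)dz.
\end{equation}
Write $Q_{s,t}\phi(y):=\Ex_{s,y}[\phi(Y_t);\tau_b>t]$, and let $P_{s,t}$ and $K_{s,t}$ be the integral operators on $(0,\infty)$ with kernels $p$ and $k$.

Take a continuous $\phi$ with compact support in $(0,\infty)$ and extend it to an odd function on $\mathbb R$. Then
\[
w(s,y):=P_{s,t}\phi(y)=\int_{\mathbb R}\varphi_A(y-z)\phi(z)\,dz,
\]
with $A$ evaluated at $|z|$. This function is bounded, is of class $C^{1,2}$ for $s<t$, vanishes at $y=0$, and satisfies $\mathscr Lw=K_{s,t}\phi$ for $y\ge0$. The substitution $z=y+\xi\sqrt{t-s}$ and dominated convergence show that $w(s,y)\to\phi(y_*)$ as $(s,y)\to(t,y_*)$, $y_*\ge0$, because $A/(t-s)\to a(t,y_*)$ for each $\xi$.

Apply It\^o's formula to $w(r,Y_r)$ on $[s,t_*\wedge\tau_b]$, where $t_*<t$. The stochastic integral has a bounded integrand, and $|K_{r,t}\phi|\le c(t-r)^{\gamma-1}\sup|\phi|$. Taking expectations and letting $t_*\uparrow t$, we get
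\[
Q_{s,t}\phi=P_{s,t}\phi+\int_s^tQ_{s,r}K_{r,t}\phi\,dr.
\]
At each $y$, both sides are integrals of $\phi$ against finite signed measures on $(0,\infty)$. The identity therefore holds for all bounded Borel $\phi$ and can be iterated:
\[
Q_{s,t}\phi=\sum_{j<n}\int_{\Delta_j}\int_0^\infty J_j\,\phi(z)\,dz+\int_{\Delta_n}Q_{s,t_1}K_{t_1,t_2}\cdots K_{t_n,t}\phi.
\]
The last term is bounded by $c^{n+1}\sup|\phi|\int_{\Delta_n}\omega_n$, which tends to zero by \eqref{sum}. This proves \eqref{series}.

\medskip
\textbf{Step 3.} Set
\begin{equation}\label{two}
U_b(s,y):=\sum_{n\ge0}\int_{\Delta_n}\int_0^\infty J_n'\,dz\quad(\text{with }t=T),\qquad \hat q_b:=\sum_{n\ge0}\int_{\Delta_n}\frac{J_n}z,
\end{equation}
where $p/z$ and $k/z$ are defined at $z=0$ through \eqref{mvt}. Since $p=0$ at $y=0$, \eqref{series} and Fubini's theorem give $u_b(s,y)=\int_0^yU_b(s,x)\,dx$. By \eqref{J} and \eqref{sum}, both series in \eqref{two} converge locally uniformly and obey the bounds stated in the lemma. It remains to check that their terms are continuous.

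Let $(b,s,y,t,z)$ converge along a sequence. For almost every $(t_1,\dots,t_n)$ in the limiting simplex, the values $\dot b(t_i)$ converge and the time increments stay bounded away from zero. Fix such a point. The integrands defining $\int J_n'\,dz$ and $J_n/z$ converge pointwise, by \eqref{mvt} and the continuity of $\mu$ and $\sigma$. By \eqref{pk}, they are bounded along the sequence by a constant times
\[
\exp\big\{-(|y-z_1|+|z_1-z_2|+\dots+|z_n-z|)/\sqrt T\big\}.
\]
Replacing $y$ (and $z$, in the case of $J_n/z$) by its limit changes this integrable majorant by a bounded factor only. Hence $\int J_n'\,dz$ and $J_n/z$ converge to their values at the limit.

To integrate over the times, use dominated convergence in the following form \cite{Pratt}: if $\phi_j\to\phi$ and $G_j\to G$ almost everywhere, $|\phi_j|\le G_j$, and $\int G_j\to\int G<\infty$, then $\int\phi_j\to\int\phi$. By \eqref{J} we may take a fixed multiple of $\omega_n\mathbf 1_{\Delta_n}$ as the majorant. Its integral is a constant times $(t-s)^{n\gamma-1/2}$, which is continuous in $(s,t)$.
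\end{proof}

The first passage density is determined by the slope of the killed density at the boundary (cf.\ Theorem~1 of \cite{BD} and Lemma~5 of \cite{LB}). Here this takes one more use of It\^o's formula.

\begin{lemma}\label{lem:f}
For $b\in\B$, $y>0$ and $s<t\le T$,
\[
\Px_{s,y}(\tau_b\le t)=\frac12\int_s^ta(r,0)\,\hat q_b(s,y;r,0)\,dr.
\]
\end{lemma}

\begin{proof}
For $\lambda\ge1$, It\^o's formula, Lemma~\ref{lem:q}(ii) and the substitution $z=\xi/\lambda$ give
\[
\Ex_{s,y}e^{-\lambda Y_{t\wedge\tau_b}}-e^{-\lambda y}
=\int_s^t\!\int_0^\infty\Big(\frac a2-\frac m\lambda\Big)(r,\xi/\lambda)\,\hat q_b(s,y;r,\xi/\lambda)\,\xi e^{-\xi}\,d\xi\,dr.
\]
Let $\lambda\to\infty$. The left-hand side tends to $\Px_{s,y}(\tau_b\le t)$. The integrand on the right is dominated by $cy^{-1}(r-s)^{-1/2}\xi e^{-\xi}$, and $\int_0^\infty\xi e^{-\xi}d\xi=1$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

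\begin{proof}[Proof of Proposition~\ref{prop}]
Let $b\in\B$ with $b(0)>x_0$. By Lemmas~\ref{lem:q}(ii) and~\ref{lem:f}, the time at which $X$ first hits $b$ has on $(0,T]$ the density
\begin{equation}\label{fb}
f_b(t):=\tfrac12\sigma^2(t,b(t))\,\hat q_b(0,b(0)-x_0;t,0)\le\frac{c}{(b(0)-x_0)\sqrt t},
\end{equation}
which is continuous in $(b,t)$. Since $f_\tau=f_g$ and $v'(t,x)=-u_g'(t,g(t)-x)$, the continuity assertions and the upper bound follow from \eqref{fb} and Lemma~\ref{lem:q}(i). Finally, $u_g'(t,0)\ge0$ because $u_g\ge0$ and $u_g(t,0)=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:G} and~\ref{thm:F}]
\textbf{Step 1.} We begin with Lipschitz perturbations. Let $b_1\le b_2$ belong to $\B$, with $b_1(0)>x_0$. The strong Markov property at the first hitting time of $b_1$ gives
\[
F(b_2)-F(b_1)=\int_0^Tu_{b_2}\big(t,b_2(t)-b_1(t)\big)f_{b_1}(t)\,dt=\int_0^T(b_2-b_1)\,\rho_{b_1,b_2}\,dt,
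\]
where
\[
\rho_{b_1,b_2}(t):=f_{b_1}(t)\int_0^1u_{b_2}'\big(t,\theta(b_2(t)-b_1(t))\big)\,d\theta.
\]
Let $b_1,b_2\to g$ in $\B$. By Lemma~\ref{lem:q}(i) and \eqref{fb}, $\rho_{b_1,b_2}\to\rho$ pointwise on $(0,T)$, with a majorant proportional to $(t(T-t))^{-1/2}$. So the convergence also holds in $L^1$.

Given a small Lipschitz $h$, take $b_1=g-\|h\|_\infty$, first with $b_2=g+h$ and then with $b_2=g$. In both cases $0\le b_2-b_1\le2\|h\|_\infty$. Subtracting the two identities yields
\begin{equation}\label{lip}
F(g+h)-F(g)=\int_0^Th\rho\,dt+o(\|h\|_\infty)\quad\text{as }\|h\|_\Lip\to0.
\end{equation}

\textbf{Step 2.} Let $S\subset C$ be relatively compact and $\eta>0$. Choose finitely many polynomials $h_i$ such that every $h\in S$ satisfies $\|h-h_i\|_\infty\le\eta$ for some $i$. As $F$ is non-decreasing, for this $i$ and $\delta>0$ we have
\[
F(g+\delta(h_i-\eta))\le F(g+\delta h)\le F(g+\delta(h_i+\eta)).
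\]
Applying \eqref{lip} in the finitely many directions $h_i\pm\eta$, we obtain
\[
\limsup_{\delta\downarrow0}\,\sup_{h\in S}\bigg|\frac{F(g+\delta h)-F(g)}\delta-\int_0^Th\rho\,dt\bigg|\le2\eta\int_0^T\rho\,dt.
\]
Since $\eta$ is arbitrary, the left-hand side is zero. Replacing $S$ with $-S$ covers $\delta\uparrow0$. Thus \eqref{main} holds uniformly on $S$, and $S=\{h\}$ gives Theorem~\ref{thm:G}.

If $\|h\|_H=1$, then $h(0)=0$ and $|h(t)-h(s)|\le|t-s|^{1/2}$. By the Arzel\`a--Ascoli theorem the unit sphere of $H$ is relatively compact in $C$, which completes the proof of Theorem~\ref{thm:F}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:psi}]
For such coefficients, raising the boundary by $\delta$ has the same effect as lowering the starting point by $\delta$. Theorem~\ref{thm:G}, applied on $[t,T]$ to $X^{t,x}$ with $h\equiv1$, therefore gives
\[
v'(t,x)=\Ex[v'(\tau^{t,x},g(\tau^{t,x}));\tau^{t,x}<T],\quad x<g(t).
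\]
By the Markov property, $\psi(t)=-\Ex[v'(\tau,g(\tau));t<\tau<T]=\int_t^T\rho(r)\,dr$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lin}]
Let $\theta_n(t)$ be the fractional part of $nt/T$. As in \cite{LB}, the error formula for linear interpolation gives
\[
n^2(g_n-g)=\tfrac12T^2\theta_n(1-\theta_n)\ddot g+o(1)
\]
uniformly on $[0,T]$. Moreover, $\int_0^T\theta_n(1-\theta_n)\phi\,dt\to\frac16\int_0^T\phi\,dt$ for step functions $\phi$, and hence for all $\phi\in L^1$. Taking $\phi=\ddot g\rho$ proves the second equality. The first follows from \eqref{lip}, since $\|g_n-g\|_\Lip\to0$ and $\|g_n-g\|_\infty=O(n^{-2})$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}\textit{Brownian motion and a flat boundary.}
Let $X=W$ and $g\equiv g_0>0$. Then $v(t,x)=2\int_0^{g_0-x}\varphi_{T-t}(z)\,dz$, so $\rho(t)=2\varphi_{T-t}(0)f_\tau(t)$. The singularity at $T$ allowed by Proposition~\ref{prop} is thus really present. Decomposing the density of $W_T$ at $g_0$ according to the value of $\tau$ gives $\int_0^T\rho\,dt=2\varphi_T(g_0)$. This is the derivative of $F(g)=2\int_0^{g_0}\varphi_T(z)\,dz$ in $g_0$, in agreement with \eqref{main} for $h\equiv1$.
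\end{example}

\begin{example}\label{ex:tanh}\textit{A hyperbolic diffusion with $\dot\psi\ne-\rho$.}
Take $\sigma\equiv1$, $\mu(t,x)=\tanh x$, $x_0=0$ and $g\equiv1$. All the conditions of \cite{LB} hold. Let the subscripts $\pm$ refer to the same problem for the Brownian motion with drift $\pm1$, and put $\beta_\pm(x):=e^{\pm x}/(2\cosh x)$.

By Girsanov's theorem, the law of $X^{s,x}$ on $[s,t]$ has, with respect to that of the Brownian motion started at $(s,x)$, the density
\[
e^{-(t-s)/2}\frac{\cosh X_t}{\cosh x}=\sum_\pm\beta_\pm(x)\,e^{\pm(X_t-x)-(t-s)/2}.
\]
Hence $v=\beta_+v_++\beta_-v_-$, and $\beta_\pm(X_t)\,d\Px=\frac12\,d\Px_\pm$ on paths up to time $t$. By optional stopping, $\beta_\pm(1)f_\tau=\frac12f_{\tau,\pm}$. Now
\[
v'=\beta_+v_+'+\beta_-v_-'-\beta_+'\,(v_--v_+),
\]
and the last term vanishes on the boundary. It follows that $\rho=\frac12(\rho_++\rho_-)$ and $\psi=\frac12(\psi_++\psi_-)+R$, where
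\[
R(t):=\Ex\big[\beta_+'(X_t)(v_--v_+)(t,X_t);\tau>t\big].
\]
Corollary~\ref{cor:psi} applies to $\psi_\pm$, so $\psi(t)=\int_t^T\rho(r)\,dr+R(t)$.

We have $R(t)>0$ for $t<T$, since $\beta_+'>0$ and $v_->v_+$ below the boundary. On the other hand, $R(t)\to0$ as $t\uparrow T$ by bounded convergence, because $\Px(\tau=T)=0$ and $v_\pm(t,X_t)\to1$ on $\{\tau>T\}$. So $R$ is not constant, and the identity $\dot\psi=-\rho$ fails. Theorems~\ref{thm:G} and~\ref{thm:F} hold for this process with the kernel $\rho$.
\end{example}

\end{document}
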